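\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fr}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Bred}{\leq_B}
\title{Generically ergodic $F_\sigma$ equivalence relations\\ for every Borel target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that for every Borel equivalence relation $F$, every abelian Polish group that is not locally compact has a meager $F_\sigma$ subgroup whose coset relation is generically $F$-ergodic. In an infinite-dimensional separable Banach space, the subgroup can be a linear subspace. This strengthens Wang's theorem that the $F_\sigma$ equivalence relations have no Borel upper bound, and it characterizes local compactness among abelian Polish groups. The same ergodicity is attained by $F_\sigma$ relations generated by closed acyclic graphs. In an arbitrary uncountable Polish group, the coset relations of subgroups that are differences of two $F_\sigma$ sets have no Borel upper bound, and this complexity is optimal for locally compact groups. We also determine the Borel Wadge classes whose equivalence relations on Cantor space have a Borel upper bound.
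\end{abstract}

\section{Introduction}\label{sec:introduction}

A system of invariants can fail to solve a classification problem in two
ways. It may confuse a few inequivalent objects, or it may take the same
value on almost all objects. Invariant descriptive set theory has a
notion for each failure. The first is the absence of a Borel reduction
from an equivalence relation \(E\) to an equivalence relation \(F\). The
second is \emph{generic \(F\)-ergodicity}: every Baire-measurable
homomorphism from \(E\) to \(F\) sends a comeager set into one
\(F\)-class. When the classes of \(E\) are meager, the second failure
implies the first.

Borel reducibility goes back to Friedman and Stanley
\cite{FriedmanStanley} and to Harrington, Kechris, and Louveau
\cite{HKL}. Generic ergodicity is the conclusion of Hjorth's turbulence
theorem \cite{Hjorth}, where the invariants are countable structures. We
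refer to Gao \cite{Gao} for both subjects and to Kechris \cite{Kechris}
for classical descriptive set theory.

We ask how simple \(E\) can be when \(F\) is an arbitrary Borel
equivalence relation. All \(G_\delta\) equivalence relations are smooth
\cite{HKL}, and Rosendal \cite[Proposition~19]{Rosendal} proved that all
\(K_\sigma\) equivalence relations reduce to \(\ell_\infty\). He asked
whether the \(F_\sigma\) relations do as well
\cite[Problem~28]{Rosendal}. Wang \cite{WangUniversal} answered this
negatively, and then proved that the \(F_\sigma\) equivalence relations
have no Borel upper bound at all \cite[Theorem~1.1]{WangBound}. His
examples in \cite{WangBound} are coset relations of linear subspaces of
\(\ell_1\), built from finite-rank tensors. They exhibit only the first
kind of failure. All of these subspaces lie in one meager \(F_\sigma\)
subspace, whose coset relation separates generic pairs of points.

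Our main result gives the second kind of failure, in every abelian
Polish group where Rosendal's theorem does not rule it out. We write
\(E_H^G\) for the coset relation of a subgroup \(H\leq G\).

\begin{theorem}\label{thm:main}
For an abelian Polish group \(G\), the following are equivalent.
\begin{enumerate}
\item \(G\) is not locally compact.
\item The relations \(E_H^G\), for \(F_\sigma\) subgroups \(H\leq G\),
have no Borel upper bound.
\item For every Borel equivalence relation \(F\), there is a meager
\(F_\sigma\) subgroup \(H\leq G\) such that \(E_H^G\) is generically
\(F\)-ergodic.
\end{enumerate}
If \(G\) is an infinite-dimensional Polish real vector space, for
example a Banach space, then \(H\) in \textup{(3)} can be chosen to be
a linear subspace.
\end{theorem}

The equivalence of (1) and (2) extends to solvable Polish groups; see
Corollary~\ref{cor:solvable}. A free-group version of the construction
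gives examples that are also treeable.

\begin{theorem}\label{thm:tree}
For every Borel equivalence relation \(F\), there is a closed acyclic
graph on \(\N^{\N}\) whose connectedness relation is \(F_\sigma\), has
meager classes, and is generically \(F\)-ergodic. In particular, the
treeable Borel equivalence relations have no Borel upper bound.
\end{theorem}

In contrast, there is a universal treeable \emph{countable} Borel
equivalence relation \cite{JKL}.

For unboundedness, all hypotheses on the group can be dropped at the
cost of one step in the difference hierarchy. Let \(\cD\) be the class
of intersections of an \(F_\sigma\) set with a \(G_\delta\) set. Its
dual \(\check\cD\) consists of the unions of such sets.

\begin{theorem}\label{thm:all}
Let \(G\) be an uncountable Polish group. The relations \(E_H^G\), for
subgroups \(H\in\cD\), have no Borel upper bound. If \(G\) is locally
compact, then \(E_H^G\Bred\ell_\infty\) for every subgroup
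\(H\in\check\cD\).
\end{theorem}

The resulting picture for uncountable Polish groups is as follows.
\[
\begin{array}{l|c|c}
G & F_\sigma\text{ subgroups} & \text{subgroups in }\cD\\ \hline
\text{locally compact} & \text{bounded} & \text{unbounded}\\
\text{not locally compact, solvable} & \text{unbounded} & \text{unbounded}\\
\text{not locally compact, arbitrary} & \text{not settled} & \text{unbounded}
\end{array}
\]
We do not know whether Theorem~\ref{thm:main} holds for all Polish
groups. On Cantor space, the setting of a question of Kanovei and
Lyubetsky \cite[Section~9]{KanoveiLyubetsky}, we obtain the exact
threshold: the equivalence relations in a Borel Wadge class have a Borel
upper bound if and only if the class does not contain \(\cD\). See
Corollary~\ref{cor:wadge}, which sharpens the \(\Delta^0_3\) result of
\cite[Corollary~7.3]{WangBound}.

Several ideas are taken from Wang's work. Lemma~\ref{lem:transfer}
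adapts his category transfer lemma \cite[Lemma~3.1]{WangBound}. The
operator \(D_T\) below is a mod \(2\) version of his tree operator, and
we follow him in applying it to two variables in turn and recording the
product of the root coordinates \cite[Section~5]{WangBound}. We replace
his tensors by a graph that is a matching for well-founded trees and
is covered by four-cycles for ill-founded trees. This graph can be
placed in any Polish group, and its four-cycles can be made to generate
the whole group. A copy of Baire space in \(\ell_2\) with \(F_\sigma\)
span appears in \cite[Section~5]{WangUniversal};
Lemma~\ref{lem:proper} is a version for general groups that tolerates a
prescribed continuous perturbation. Using independent Cantor sets to
control the complexity of a subgroup, as in Section~\ref{sec:all}, is a
known method; compare Farah and Solecki \cite{FarahSolecki}.

Section~\ref{sec:preliminaries} fixes notation and states the quoted
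results. Section~\ref{sec:transfer} introduces the graphs and proves the
transfer lemma. Section~\ref{sec:proper} constructs a family of proper
maps into an abelian group, and Section~\ref{sec:abelian} uses them to
prove Theorem~\ref{thm:main}. Section~\ref{sec:treeable} proves
Theorem~\ref{thm:tree}. Sections~\ref{sec:all} and~\ref{sec:wadge} prove
the two halves of Theorem~\ref{thm:all} and the result on Wadge classes.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Reductions and generic ergodicity}
Let \(E\) and \(F\) be equivalence relations on Polish spaces. A map
\(f\) between these spaces is a \emph{homomorphism} if \(x\,E\,x'\)
implies \(f(x)\,F\,f(x')\), and a \emph{reduction} if the converse holds
too. We write \(E\Bred F\) if there is a Borel reduction. A
\emph{Borel upper bound} for a family is a Borel equivalence relation to
which all its members Borel reduce. If \(E\) has meager classes and is
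generically \(F\)-ergodic, it has no Baire-measurable reduction to \(F\).

The relation \(\ell_\infty\) on \(\R^{\N}\) holds between two sequences
when their difference is bounded. A relation is \emph{smooth} if it
Borel reduces to equality on \(2^{\N}\), and \emph{treeable} if its
classes are the components of an acyclic Borel graph. We use two upper
bounds: every \(K_\sigma\) equivalence relation on a Polish space Borel
reduces to \(\ell_\infty\) \cite[Proposition~19]{Rosendal}, and every
\(G_\delta\) equivalence relation on a Polish space is smooth
\cite{HKL}.

For a subgroup \(H\) of a Polish group \(G\), we put \(y\,E_H^G\,y'\)
when \(y^{-1}y'\in H\). If \(H\) is \(F_\sigma\), or belongs to \(\cD\)
or \(\check\cD\), then the same is true of \(E_H^G\).

\subsection{Baire category}
The quantifier \(\forall^*x\) means ``for comeager many \(x\)''. Besides
the Kuratowski--Ulam theorem, we use the following facts.
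\begin{itemize}
\item If \(B\subseteq P\times X\) is Borel, with \(P,X\) Polish, then
\(\{p:\forall^*x\ (p,x)\in B\}\) is Borel \cite[16.1]{Kechris}.
\item A nonmeager Borel subgroup of a Polish group is open (Pettis;
\cite[9.9]{Kechris}).
\item If \(X\) is a nonempty perfect Polish space and
\(B_n\subseteq X^{k_n}\) is comeager for \(n\in\N\), then some Cantor
set in \(X\) has all its injective \(k_n\)-tuples in \(B_n\), for every
\(n\) (Mycielski--Kuratowski; \cite[19.1]{Kechris}).
\end{itemize}

\subsection{Trees, partitions, and proper maps}
Let \(\Tr\) be the compact space of trees on \(\N\), and let \(o\) be the
empty sequence. The sets of well-founded and ill-founded trees are
\(\WF\) and \(\IF\). Well-founded trees have arbitrarily large countable
ranks, but the ranks in an analytic subset of \(\WF\) are bounded below
\(\omega_1\) \cite[31.2]{Kechris}.

Every open cover of a zero-dimensional Polish space is refined by a
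countable partition into nonempty clopen sets, which we call
\emph{cells}. A continuous map between metrizable spaces is
\emph{proper} if preimages of compact sets are compact. Such a map has
closed range.

\section{Tree matchings and category transfer}\label{sec:transfer}
Let \(A\) be the group of functions \(a:\N^{<\N}\to\Z/2\Z\) whose
support meets each level \(\N^n\) in a finite set. It is the product,
over the levels, of countable discrete groups. With the product topology
it is a zero-dimensional Polish group, and it is not \(\sigma\)-compact.
For \(T\in\Tr\), define an endomorphism of \(A\) by
\[
 (D_Ta)(s)=a(s)+\sum_{\{n:s^\frown n\in T\}}a(s^\frown n).
\]
Level \(n\) of \(D_Ta\) is determined by levels \(n\) and \(n+1\) of
\(a\) and by finitely many bits of \(T\). So \((T,a)\mapsto D_Ta\) is
continuous.

Fix a Polish group \(G\), a nonempty zero-dimensional Polish space
\(X\), and a continuous map \(g:X\to G\). The spaces of \emph{edges} and
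\emph{vertices} are
\[
 \Omega=X\times A\times A,\qquad V=\{0,1,2\}\times\Omega .
\]
We regard \(g\) as a function on \(\Omega\) and on \(V\) through the
\(X\)-coordinate. The two \emph{ends} of an edge \(e=(x,a,b)\) are
\[
 \lambda_T(e)=(0,x,D_Ta,b),\qquad \rho_T(e)=(1,x,a,D_Tb).
\]
Vertices in \(\{2\}\times\Omega\) lie on no edge; they will be used once,
to prove meagerness. Put \(\chi(e)=1\) if \(a(o)=b(o)=1\), and
\(\chi(e)=0\) otherwise. Given a continuous map \(p:V\to G\), define
\begin{equation}\label{eq:gamma}
 \gamma_T(e)=g(e)^{\chi(e)}\,p(\lambda_T(e))\,p(\rho_T(e))^{-1}.
\end{equation}
This is continuous in \((T,e)\). The results of this section hold for
every \(p\).

\begin{lemma}\label{lem:matching}
\begin{enumerate}
\item For each \(T\), the map \((\lambda_T,\rho_T):\Omega\to V^2\) is a
closed embedding.
\item If \(T\in\WF\), then any \(k\) distinct edges have \(2k\) distinct
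ends.
\item If \(T\in\IF\), and \(L\leq G\) is a subgroup such that
\(\forall^*e\ \gamma_T(e)\in L\), then \(\forall^*x\ g(x)\in L\).
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (1) has a continuous left inverse defined on all of \(V^2\):
read \(x,b\) from the first vertex and \(a\) from the second.

If \(D_Ta=0\) and \(a(s)=1\), then \(a(s^\frown n)=1\) for some
\(s^\frown n\in T\). Repeating this produces a branch of \(T\). Hence
\(D_T\) is injective for \(T\in\WF\). The maps \(\lambda_T,\rho_T\) are
then injective, and their ranges are disjoint. This proves (2).

For (3), let \(\kappa\in A\) be the indicator of the initial segments of
a branch of \(T\). Then \(D_T\kappa=0\) and \(\kappa(o)=1\). For
\((x,a,b)\in\Omega\) and \(i,j\in\{0,1\}\), put
\(e_{ij}=(x,a+i\kappa,b+j\kappa)\). Translations preserve category, so
for comeager many \((x,a,b)\) all four elements \(\gamma_T(e_{ij})\) lie
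in \(L\). By Kuratowski--Ulam, for comeager many \(x\) this happens for
some pair \((a,b)\) in the nonempty open set defined by \(a(o)=b(o)=1\).

For such a pair, \(\chi(e_{00})=1\), and \(\chi\) vanishes on the other
three edges. The vertex \(\lambda_T(e_{ij})\) depends only on \(j\), and
\(\rho_T(e_{ij})\) depends only on \(i\). All values of \(p\) therefore
cancel in the product
\[
 \gamma_T(e_{00})\,\gamma_T(e_{01})^{-1}\,
 \gamma_T(e_{11})\,\gamma_T(e_{10})^{-1}=g(x).
\]
Thus \(g(x)\in L\).
\end{proof}

Let \(F\) be a Borel equivalence relation on \(Y\). For a
Baire-measurable map \(f:G\to Y\), put
\[
 L_f=\{h\in G:\forall^*y\ \ f(y)\,F\,f(yh)\}.
\]
This is a subgroup, since \(F\) is an equivalence relation and right
translations preserve category. It does not change if \(f\) is modified
on a meager set.

\begin{lemma}\label{lem:transfer}
For every Borel equivalence relation \(F\), there is \(\alpha<\omega_1\)
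with the following property. Let \(T\in\WF\) have rank at least
\(\alpha\), and let \(H\leq G\) contain \(\gamma_T(\Omega)\). Then every
Baire-measurable homomorphism \(f\) from \(E_H^G\) to \(F\) satisfies
\[
 \forall^*x\quad g(x)\in L_f .
\]
If \(X\) is a dense \(G_\delta\) subspace of \(G\) and \(g\) is the
inclusion, then \(E_H^G\) is generically \(F\)-ergodic.
\end{lemma}

\begin{proof}
Identify \(Y\) with a Borel subset of \(2^{\N}\) and extend \(F\) by
equality, so that we may assume \(Y=2^{\N}\). Fix a basis \((U_m)\) of
\(G\). For \(c\in2^{\N\times\N}\), define \(f_c:G\to2^{\N}\) by
\[
 f_c(y)(n)=1\quad\Longleftrightarrow\quad
 \exists m\ \bigl(c(n,m)=1\text{ and }y\in U_m\bigr).
\]
The map \((c,y)\mapsto f_c(y)\) is Borel. Every Baire-measurable map
\(G\to2^{\N}\) agrees with some \(f_c\) on a comeager set, because each
of its bits is the indicator of an open set modulo a meager set.

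By category quantification, the condition \(h\in L_{f_c}\) is Borel in
\((c,h)\). A second application shows that
\[
 B=\bigl\{T:\exists c\ \bigl[\forall^*e\ \gamma_T(e)\in L_{f_c}
 \ \text{ and }\ \neg\,\forall^*x\ g(x)\in L_{f_c}\bigr]\bigr\}
\]
is analytic. Lemma~\ref{lem:matching}(3) gives \(B\subseteq\WF\). Choose
\(\alpha<\omega_1\) above the ranks of all trees in \(B\). For \(T,H,f\)
as in the statement, choose \(c\) with \(f_c=f\) on a comeager set. Then
\(\gamma_T(\Omega)\subseteq H\subseteq L_f=L_{f_c}\). Since
\(T\notin B\), the first assertion follows.

Under the additional hypothesis, \(L_f\) is a comeager subgroup, so
\(L_f=G\). By Kuratowski--Ulam, some \(y\) satisfies
\(\forall^*h\ f_c(y)\,F\,f_c(yh)\). Hence \(f_c\), and therefore \(f\),
sends a comeager set into one \(F\)-class.
\end{proof}

It remains to choose \(p\) so that, for well-founded \(T\), the set
\(\gamma_T(\Omega)\) lies in a small subgroup of low complexity. The
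values of \(g\) may cover a comeager subset of \(G\), so \(p\) has to
depend on \(g\).

\section{Proper linear combinations}\label{sec:proper}
In this section \(G\) is an abelian Polish group that is not locally
compact, written additively. We regard it as a module over \(R=\Z\) or,
if \(G\) is a Polish real vector space and a linear subspace is wanted,
over \(R=\R\). Fix a complete invariant metric \(d\) and a dense
sequence \((q_n)\) in \(G\). For \(j\geq1\), put
\[
 \|y\|=d(y,0),\qquad
 \|y\|_j=\max\{\|ry\|:r\in R,\ |r|\leq j\}.
\]
The functions \(\|\cdot\|_j\) are subadditive, increase with \(j\),
dominate \(\|\cdot\|\), and tend to zero as \(y\to0\).

Call \(r\in R\) \emph{small} if \(rU\) is totally bounded for some
neighborhood \(U\) of \(0\). The scalar \(1\) is not small, and for
\(R=\R\) only \(0\) is small. Thus
\[
 R_j=\{r\in R:r\text{ is not small},\ 1/j\leq|r|\leq j\}
\]
is compact and symmetric. These sets increase with \(j\), and their
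union is the set of scalars that are not small.

\begin{lemma}\label{lem:far}
For every \(j\geq1\) and \(\eta>0\), there is \(\delta>0\) such that for
every nonempty compact \(K\subseteq G\), some \(u\in G\) satisfies
\[
 \|u\|_j<\eta,\qquad d(ru,K)\geq\delta\quad\text{for all }r\in R_j.
\]
\end{lemma}

\begin{proof}
If \(r\) is not small and \(\theta>0\), the set
\(\{ru:\|u\|_j<\theta\}\) is not totally bounded. So there is
\(\varepsilon(r,\theta)>0\) such that, for every nonempty compact set,
this set has a point at distance at least \(\varepsilon(r,\theta)\) from
it.

Suppose \(R=\Z\), and list \(R_j\) as \(r_1,\ldots,r_l\). Define
\[
 \theta_1=\eta/l,\qquad \varepsilon_i=\varepsilon(r_i,\theta_i),\qquad
 \theta_{i+1}=\min\{\theta_i,\varepsilon_i/(2l)\}.
\]
Given \(K\), choose \(u_1,\ldots,u_l\) in order so that
\(\|u_i\|_j<\theta_i\) and
\[
 d\bigl(r_iu_i,\;K-r_i(u_1+\cdots+u_{i-1})\bigr)\geq\varepsilon_i .
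\]
Put \(u=u_1+\cdots+u_l\). Then \(\|u\|_j<\eta\), and
\(\|r_i(u_{i+1}+\cdots+u_l)\|\leq\varepsilon_i/2\). Hence
\(\delta=\min_i\varepsilon_i/2\) works.

Suppose \(R=\R\). Put \(\varepsilon=\varepsilon(1,\eta)\), and choose
\(\delta\) so that \(\|y\|<\delta\) implies \(\|y\|_j<\varepsilon\).
Given \(K\), choose \(u\) with \(\|u\|_j<\eta\) at distance at least
\(\varepsilon\) from the compact set \([-j,j]K\). If
\(\|ru-y\|<\delta\) for some \(r\in R_j\) and \(y\in K\), then
\(\|u-r^{-1}y\|\leq\|ru-y\|_j<\varepsilon\), contrary to the choice of
\(u\).
\end{proof}

\begin{lemma}\label{lem:proper}
Let \(V\) be a nonempty zero-dimensional Polish space with a complete
compatible metric, and let \(g:V\to G\) be continuous. There are a
continuous map \(p:V\to G\) and successively finer countable clopen
partitions \(\cP_j\) of \(V\), \(j\geq1\), with cells of diameter at
most \(1/j\), having the following property. For \(1\leq k\leq j\), let
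\(Z_{k,j}\) be the set of tuples
\((r_i,s_i,v_i)_{i=1}^k\in(R\times R\times V)^k\) such that
\(r_i\in R_j\), \(|s_i|\leq j\), and the \(v_i\) lie in distinct cells
of \(\cP_j\). Then the map
\[
 \Phi_{k,j}:Z_{k,j}\longrightarrow G,\qquad
 (r_i,s_i,v_i)_{i=1}^k\longmapsto
 \sum_{i=1}^k\bigl(r_ip(v_i)+s_ig(v_i)\bigr)
\]
is proper.
\end{lemma}

\begin{proof}
We construct numbers \(\eta_j,\delta_j>0\), partitions \(\cP_j\), and
maps \(p_j:V\to G\) that are constant on the cells of \(\cP_j\). Start
with \(\cP_0=\{V\}\) and \(p_0=0\). At stage \(j\geq1\), put
\[
 \eta_j=2^{-j}\min\bigl(\{1\}\cup\{\delta_i/(4i):1\leq i<j\}\bigr),
\]
and let \(\delta_j\) be given by Lemma~\ref{lem:far} for \(j\) and
\(\eta_j\). Refine \(\cP_{j-1}\) to a countable clopen partition
\(\cP_j\) whose cells have diameter at most \(1/j\), and such that
\begin{equation}\label{eq:osc}
 \|g(v)-g(v')\|_j\leq\delta_j/(4j)
 \quad\text{for \(v,v'\) in the same cell of \(\cP_j\)}.
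\end{equation}
List its cells as \(B_0,B_1,\ldots\), and pick \(b_m\in B_m\).

We define \(p_j\) on \(B_m\) by recursion on \(m\). Let \(K_m\) be the
compact set of sums of at most \(2j\) terms \(ry\), where \(|r|\leq j\)
and \(y\) belongs to the finite set
\[
 \{p_j(b_l):l<m\}\cup\{p_{j-1}(b_m)\}\cup\{g(b_l):l\leq m\}.
\]
Choose \(u_m\) with \(\|u_m\|_j<\eta_j\) and
\begin{equation}\label{eq:far}
 d\bigl(ru_m,\;\{q_0,\ldots,q_m\}-K_m\bigr)\geq\delta_j
 \qquad(r\in R_j),
\end{equation}
and put \(p_j=p_{j-1}+u_m\) on \(B_m\). This completes stage \(j\). The
maps \(p_j\) converge uniformly to a continuous map \(p\), and
\begin{equation}\label{eq:tail}
 \|p(v)-p_j(v)\|_j\leq\sum_{l>j}\eta_l\leq\delta_j/(4j).
\end{equation}

Fix \(k\leq j_0\) and a compact set \(K\subseteq G\). Let \(j\geq j_0\),
and use the notation of stage \(j\). For a tuple in \(Z_{k,j_0}\), write
\(v_i\in B_{m_i}\). The indices \(m_i\) are distinct; let \(m=m_{i_0}\)
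be the largest. By \eqref{eq:osc} and \eqref{eq:tail}, the value of
\(\Phi_{k,j_0}\) at this tuple is within \(\delta_j/2\) of
\[
 \sum_{i=1}^k\bigl(r_ip_j(b_{m_i})+s_ig(b_{m_i})\bigr)
 \in r_{i_0}u_m+K_m .
\]
By \eqref{eq:far}, that value has distance at least \(\delta_j/2\) from
each of \(q_0,\ldots,q_m\). There is an \(M\) such that the open balls
of radius \(\delta_j/2\) around \(q_0,\ldots,q_M\) cover \(K\). If the
value lies in \(K\), we must therefore have \(m<M\).

Thus, for every \(j\geq j_0\), the \(V\)-coordinates of the tuples in
\(\Phi_{k,j_0}^{-1}(K)\) lie in finitely many cells of \(\cP_j\). Their
scalar coordinates are bounded. So \(\Phi_{k,j_0}^{-1}(K)\) is totally
bounded. It is closed in the complete space \((R\times R\times V)^k\),
and hence compact.
\end{proof}

\section{\(F_\sigma\) subgroups of abelian groups}\label{sec:abelian}
Keep \(G\) and \(R\) as in Section~\ref{sec:proper}. Removing the
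boundaries of the members of a countable basis leaves a zero-dimensional
dense \(G_\delta\) subspace \(X\subseteq G\). Let \(g\) be its
inclusion. Form \(\Omega\) and \(V\) as in Section~\ref{sec:transfer},
and take \(p\) and \((\cP_j)\) from Lemma~\ref{lem:proper}. In additive
notation,
\[
 \gamma_T(e)=p(\lambda_T(e))+\chi(e)g(\lambda_T(e))-p(\rho_T(e)).
\]

For each of the countably many small scalars \(r\), fix a neighborhood
\(U_r\) of \(0\) with \(\overline{rU_r}\) compact. Let \(N\) be the
\(R\)-submodule generated by these compact sets and the points \(q_n\).
It is a union of compact sets \(N_n\), \(n\in\N\). Since the translates
\(q_n+U_r\) cover \(G\), we have \(rG\subseteq N\) for every small
\(r\). Put
\[
 H_T=N+\operatorname{span}_R\gamma_T(\Omega).
\]

\begin{proposition}\label{prop:abelian}
If \(T\in\WF\), then \(H_T\) is a dense meager \(F_\sigma\)
\(R\)-submodule of \(G\).
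\end{proposition}

\begin{proof}
Collect equal edges in a linear combination, and absorb the terms with
small coefficients into \(N\). This writes every element of \(H_T\) as
\begin{equation}\label{eq:normal}
 y+\sum_{i=1}^kr_i\gamma_T(e_i),
\end{equation}
where \(y\in N\), \(k\geq0\), the edges \(e_i\) are distinct, and no
\(r_i\) is small. By Lemma~\ref{lem:matching}(2), the \(2k\) ends are
distinct. So they lie in distinct cells of \(\cP_j\) for all large \(j\).

For \(k\geq1\) and \(j\geq2k\), let \(W_{k,j}\) be the closed set of
tuples \((r_i,e_i)_{i=1}^k\in(R_j\times\Omega)^k\) whose \(2k\) ends lie
in distinct cells of \(\cP_j\). Define \(\iota:W_{k,j}\to Z_{2k,j}\) by
replacing each \((r_i,e_i)\) with the two triples
\[
 \bigl(r_i,\,r_i\chi(e_i),\,\lambda_T(e_i)\bigr),\qquad
 \bigl(-r_i,\,0,\,\rho_T(e_i)\bigr).
\]
By Lemma~\ref{lem:matching}(1), \(\iota\) is a closed embedding. Hence
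\(\Phi_{2k,j}\circ\iota\) is proper and has closed range \(M_{k,j}\).
Its value at \((r_i,e_i)_{i=1}^k\) is \(\sum_ir_i\gamma_T(e_i)\), so
\[
 H_T=N\cup\bigcup_{n,k,j}(N_n+M_{k,j}).
\]
The sum of a compact set and a closed set is closed. Thus \(H_T\) is
\(F_\sigma\).

Next we show that \(H_T\neq G\). Suppose \(v\in\{2\}\times\Omega\) and
\(p(v)\) has the form \eqref{eq:normal}, with \(y\in N_n\). The vertex
\(v\) is not an end of any edge. So for large \(j\), the triple
\((1,0,v)\), followed by the \(2k\) triples attached above to the pairs
\((-r_i,e_i)\), is a point of \(Z_{2k+1,j}\). Its image under
\(\Phi_{2k+1,j}\) is \(y\). Hence \(v\) lies in a coordinate projection
of the compact set \(\Phi_{2k+1,j}^{-1}(N_n)\). There are countably many
such compact sets, whereas the closed set \(\{2\}\times\Omega\) is not
\(\sigma\)-compact. Thus \(p(v)\notin H_T\) for some \(v\).

Finally, \(H_T\) is dense because it contains every \(q_n\). A proper
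dense subgroup is not open, so \(H_T\) is meager by Pettis's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Given \(F\), take \(T\in\WF\) of rank at least the ordinal
in Lemma~\ref{lem:transfer}. That lemma and
Proposition~\ref{prop:abelian} show that \(H_T\) satisfies (3). An
infinite-dimensional Polish real vector space is not locally compact, so
the choice \(R=\R\) gives the assertion about linear subspaces.

A relation as in (3) does not reduce to \(F\), so (3) implies (2). If
\(G\) is locally compact, it is \(\sigma\)-compact. All the relations in
(2) are then \(K_\sigma\) and reduce to \(\ell_\infty\). So (2) implies
(1).
\end{proof}

The family \((H_T)\) is independent of \(F\); only the required rank
depends on the target. The use of category is essential. Every Borel
probability measure on a Polish space concentrates on a \(K_\sigma\)
set, and the restriction of an \(F_\sigma\) equivalence relation to such
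a set reduces to \(\ell_\infty\).

\begin{corollary}\label{cor:solvable}
Suppose a Polish group \(G\) has a closed subgroup \(G'\) and a closed
normal subgroup \(G''\) of \(G'\) such that \(G'/G''\) is abelian and
not locally compact. Then the coset relations of the \(F_\sigma\)
subgroups of \(G\) have no Borel upper bound. This applies to
\(S_\infty\) and to every solvable Polish group that is not locally
compact.
\end{corollary}

\begin{proof}
Let \(\pi:G'\to G'/G''\) be the quotient map. If \(H\leq G'/G''\) is
\(F_\sigma\), then \(\pi^{-1}(H)\) is \(F_\sigma\) in \(G\). A Borel
section of \(\pi\) \cite[12.17]{Kechris} reduces the coset relation of
\(H\) to \(E^G_{\pi^{-1}(H)}\). Now apply Theorem~\ref{thm:main}.

The group \(S_\infty\) contains a closed copy of \(\Z^{\N}\). In a
solvable Polish group, the closures of the derived subgroups form a
finite series with abelian quotients. If all these quotients are locally
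compact, then so is the group, since local compactness is preserved by
extensions \cite[Theorem~5.25]{HewittRoss}.
\end{proof}

Beros \cite{Beros} calls a subgroup in a given class \emph{universal} if
every subgroup in the class is its preimage under a continuous
endomorphism. He shows that \(\Z^{\N}\) has a universal closed subgroup
and a universal \(K_\sigma\) subgroup. Such an endomorphism is a
reduction of the coset relations. Hence neither \(\Z^{\N}\) nor any
other group in Corollary~\ref{cor:solvable} has a universal
\(F_\sigma\) subgroup.

\section{Treeable relations on Baire space}\label{sec:treeable}
Let \(\Fr\) be the discrete free group on \(t_0,t_1,\ldots\), and let
\(\Fr_n\) be generated by the \(t_i\) with \(i<n\). The Polish group
\(G=\Fr^{\N}\) is homeomorphic to \(\N^{\N}\). We use
Section~\ref{sec:transfer} with \(X=G\) and \(g\) the identity.

Fix a complete compatible metric on \(V\). Choose successively finer
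countable clopen partitions \(\cP_j\), \(j\in\N\), with cells of
diameter at most \(2^{-j}\), such that each cell of \(\cP_j\) lies in one
set \(\{i\}\times\Omega\) and \(v\mapsto g(v)(j)\) is constant on it.
Choose injections \(n_j:\cP_j\to\N\) with \(g(v)(j)\in\Fr_{n_j(B)}\) for
\(v\in B\in\cP_j\). Define a continuous map \(p:V\to G\) by
\[
 p(v)(j)=t_{n_j(B)}\qquad(v\in B\in\cP_j).
\]

\begin{lemma}\label{lem:free}
Suppose the \(2k\) ends of \(e_1,\ldots,e_k\) lie in distinct cells of
\(\cP_j\), where \(k\geq1\). Let \(n\) be the largest value of \(n_j\)
on these cells. If \(w\) is a reduced word in which each of \(k\)
variables occurs, then
\[
 w\bigl(\gamma_T(e_1),\ldots,\gamma_T(e_k)\bigr)(j)\notin\Fr_n .
\]
\end{lemma}

\begin{proof}
Let \(m_i\) be the larger value of \(n_j\) on the two cells containing
the ends of \(e_i\). Renumber so that \(m_1<\cdots<m_k=n\). By
\eqref{eq:gamma} and the choice of \(n_j\),
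\[
 y_i:=\gamma_T(e_i)(j)=c_i\,t_{m_i}^{\pm1}\,c_i'
 \qquad\text{with }c_i,c_i'\in\Fr_{m_i}.
\]
Replacing \(t_{m_i}\) by \(y_i\) turns any free basis of \(\Fr_{m_i}\),
extended by \(t_{m_i}\), into another free basis of \(\Fr_{m_i+1}\).
Making these replacements in order, we obtain a free basis of
\(\Fr_n\) that contains \(y_1,\ldots,y_{k-1}\) and extends by \(y_k\) to
a free basis of \(\Fr_{n+1}\). The element \(w(y_1,\ldots,y_k)\) is a
reduced word in this basis that involves \(y_k\). So it is not in
\(\Fr_n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Given \(F\), take \(T\in\WF\) of rank at least the ordinal in
Lemma~\ref{lem:transfer}. Let \(H\) be generated by
\(\Gamma=\gamma_T(\Omega)\). Then \(E_H^G\) is generically
\(F\)-ergodic.

The ends of finitely many distinct edges lie in distinct cells of
\(\cP_j\) for all large \(j\). By Lemma~\ref{lem:free}, a nontrivial
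reduced word in the elements \(\gamma_T(e)\) is therefore nontrivial in
all but finitely many coordinates. So \(\Gamma\) is a free basis of
\(H\). Also, \(H\) contains no nontrivial element of finite support, and
hence is not open.

Fix \(w\) as in Lemma~\ref{lem:free} and \(j_0\in\N\). Consider the map
\[
 (e_1,\ldots,e_k)\longmapsto
 w\bigl(\gamma_T(e_1),\ldots,\gamma_T(e_k)\bigr)
\]
on the closed set of tuples whose ends lie in distinct cells of
\(\cP_{j_0}\). We claim that it is proper. Let \(K\subseteq G\) be
compact and \(j\geq j_0\). The \(j\)-th coordinates of the points of
\(K\) lie in some \(\Fr_M\). For a tuple mapped into \(K\),
Lemma~\ref{lem:free} gives \(n<M\), so its ends lie in a fixed finite
set of cells of \(\cP_j\). The ends of all such tuples thus form a
totally bounded set. Lemma~\ref{lem:matching}(1) now shows that the
preimage of \(K\) is compact.

The ranges of these countably many maps are closed, and their union is
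\(H\setminus\{1\}\). Hence \(H\) is \(F_\sigma\), and it is meager by
Pettis's theorem. Taking \(j_0=0\) and a one-letter word shows that
\(\Gamma\) is closed. Join \(y\) to \(y'\) when
\(y^{-1}y'\in\Gamma\cup\Gamma^{-1}\). This graph is closed, it is
acyclic because \(\Gamma\) is a free basis, and its components are the
cosets of \(H\).
\end{proof}

\section{Subgroups of arbitrary Polish groups}\label{sec:all}
We now prove the first half of Theorem~\ref{thm:all}. Let \(G\) be an
uncountable Polish group; it has no isolated points.

A group word \(w\) in \(k\) variables, not all of which need occur,
defines a continuous map \(w:G^k\to G\). Only countably many fibers of
this map have nonempty interior. So we can fix \(z\in G\) such that
\(w^{-1}(z)\) is nowhere dense for every \(w\). Let \(O_{w,i}\) be the
union of the open boxes in \(G^k\) on which \(w\) does not depend on the
\(i\)-th variable. Call a point of \(G^k\) \emph{generic} if, for all
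\(w\) and \(i\), it avoids \(w^{-1}(z)\), the boundary of
\(w^{-1}(1)\), and the boundary of \(O_{w,i}\). The generic points form
a comeager set.

We use Section~\ref{sec:transfer} with \(X\) a singleton and \(g\) the
constant \(z\). Embed \(\Omega\) in \(2^{\N}\) as a \(G_\delta\) set, so
that \(V\) is a \(G_\delta\) subset of the Cantor space
\(C=\{0,1,2\}\times2^{\N}\). A \emph{labeled edge} is a triple
\((u,v,\epsilon)\in C\times C\times\{0,1\}\) with \(u\neq v\); its ends
are \(u\) and \(v\). A finite sequence of labeled edges is a
\emph{matching} if all ends are distinct. It is a \emph{forest} if it
can be reordered so that each edge has an end lying on no earlier edge.

\begin{lemma}\label{lem:forest}
There is a continuous map \(p:C\to G\) such that, with
\(\gamma(u,v,\epsilon)=z^\epsilon p(u)p(v)^{-1}\), the tuple
\(\gamma(\bar e)=(\gamma(e_1),\ldots,\gamma(e_k))\) is generic for every
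forest \(\bar e=(e_1,\ldots,e_k)\).
\end{lemma}

\begin{proof}
Fix a combinatorial type of forest, with \(l\) vertices and with edges
\((u_i,v_i,\epsilon_i)\), \(1\leq i\leq k\). Consider the map
\[
 G^l\longrightarrow G^k,\qquad
 (y_v)_v\longmapsto
 \bigl(z^{\epsilon_i}y_{u_i}y_{v_i}^{-1}\bigr)_{i=1}^k .
\]
Order the edges as in the definition of a forest, and select a new end
of each. The coordinates at the selected ends can be solved for, in
order, from the \(k\) displayed values and the remaining coordinates.
Hence the map is a homeomorphism followed by a projection, and the
preimage of the set of generic points is comeager. There are countably
many types. The Mycielski--Kuratowski theorem gives a Cantor set in
\(G\) whose injective tuples lie in all these preimages. Let \(p\) be a
homeomorphism of \(C\) onto it.
\end{proof}

Use the restriction of this \(p\) to \(V\) in \eqref{eq:gamma}, and let
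\(H_T\) be the subgroup generated by \(\gamma_T(\Omega)\).

\begin{proposition}\label{prop:all}
If \(T\in\WF\), then \(z\notin H_T\), and \(H_T\) is a difference of two
\(K_\sigma\) sets.
\end{proposition}

\begin{proof}
Put \(M=\{(\lambda_T(e),\rho_T(e),\chi(e)):e\in\Omega\}\), so that
\(H_T\) is generated by \(\gamma(M)\). Distinct members of \(M\) form a
matching, so their values form a generic tuple. This gives
\(z\notin H_T\).

Let \(\overline M\) be the closure of \(M\) in
\(C\times C\times\{0,1\}\). It is a compact set of labeled edges. By
Lemma~\ref{lem:matching}(1), \(M\) is closed in
\(V\times V\times\{0,1\}\). So \(\overline M\setminus M\) consists of
the members of \(\overline M\) with an end outside \(V\), and it is
\(K_\sigma\). Moreover,
\begin{equation}\label{eq:union}
 \text{the union of a matching in \(\overline M\) and a finite subset of
 \(M\) is a forest,}
\end{equation}
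when listed without repetitions. Indeed, list the members of \(M\)
first. Each remaining edge has an end outside \(V\), which lies on no
other listed edge.

A \emph{chart} consists of a word \(w\) in \(k\) variables, a set
\(J\subseteq\{1,\ldots,k\}\), and nonempty clopen sets
\(W_1,\ldots,W_k\subseteq\overline M\) such that, for
\(\bar e\in\prod_iW_i\):
\begin{enumerate}
\item[(a)] \(\bar e\) is a matching;
\item[(b)] \(w(\gamma(\bar e))\) depends only on the \(e_i\) with
\(i\in J\);
\item[(c)] \(\gamma(\bar e)\notin O_{w,i}\) for \(i\in J\).
\end{enumerate}
There are countably many charts. Given \(w\) and a matching \(\bar e\)
in \(M\) of length \(k\), some chart with word \(w\) contains
\(\bar e\). To see this, put
\(J=\{i:\gamma(\bar e)\notin O_{w,i}\}\). By genericity, a small box
around \(\gamma(\bar e)\) misses \(O_{w,i}\) for \(i\in J\), and on it
\(w\) is independent of the other variables. Now take small clopen
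neighborhoods \(W_i\) of the \(e_i\).

Let \(K\) be the set of values \(w(\gamma(\bar e))\), over all charts
and all \(\bar e\in\prod_iW_i\). Let \(K'\) be the set of such values
with \(e_i\notin M\) for some \(i\in J\). Both sets are \(K_\sigma\),
and we have just seen that \(H_T\subseteq K\). Every \(W_i\) meets
\(M\), so by (b) the edges with indices outside \(J\) can be moved into
\(M\) without changing the value. Hence \(K\setminus K'\subseteq H_T\).

It remains to show that \(K'\) misses \(H_T\). Otherwise there is an
equality
\[
 w(\gamma(\bar e))=w'(\gamma(\bar e')),
\]
where \(\bar e\) lies in a chart with word \(w\), \(e_i\notin M\) for
some \(i\in J\), and \(\bar e'\) is a tuple in \(M\). Introduce one
variable for each distinct edge occurring in \(\bar e\) or \(\bar e'\).
By \eqref{eq:union}, the values of these edges form a generic solution
of \(w(w')^{-1}=1\). So the equation holds on an open box around this
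solution. The variable of \(e_i\) does not occur in \(w'\). Therefore
\(\gamma(\bar e)\in O_{w,i}\), contradicting (c). Thus
\(H_T=K\setminus K'\).
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{thm:all}]
Given \(F\), take \(T\in\WF\) of rank at least the ordinal in
Lemma~\ref{lem:transfer}. Then \(H_T\in\cD\). Every Baire-measurable
homomorphism \(f\) from \(E^G_{H_T}\) to \(F\) has \(z\in L_f\), so
\(f(y)\,F\,f(yz)\) for some \(y\). Since \(z\notin H_T\), the map \(f\)
is not a reduction.
\end{proof}

\section{Upper bounds in the Wadge hierarchy}\label{sec:wadge}
The next proposition extends Rosendal's bound from \(F_\sigma\) to
\(\check\cD\) on \(\sigma\)-compact spaces. Locally compact Polish
groups are \(\sigma\)-compact, so it gives the second half of
Theorem~\ref{thm:all}. Its proof uses invariant separation: disjoint
analytic sets that are invariant under a Borel equivalence relation are
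separated by an invariant Borel set \cite[14.14]{Kechris}.

\begin{proposition}\label{prop:dual}
If \(E\in\check\cD\) is an equivalence relation on a \(\sigma\)-compact
Polish space \(X\), then \(E\Bred\ell_\infty\).
\end{proposition}

\begin{proof}
Write \(E=K\cup D\), where \(K\) is \(K_\sigma\) and \(D\) is
\(G_\delta\). The equivalence relation \(E'\subseteq E\) generated by
\(K\) is \(K_\sigma\). Hence \(P=E\setminus E'=D\setminus E'\) is
\(G_\delta\), and so Polish. Its first projection
\[
 B=\{x:[x]_E\neq[x]_{E'}\}
\]
is analytic and \(E\)-invariant.

On \(P\), put \((x,y)\sim(x',y')\) when \(x\,E\,x'\). The point \(x'\)
cannot be \(E'\)-equivalent to both \(x\) and \(y\). Therefore
\[
 (x,y)\sim(x',y')\quad\Longleftrightarrow\quad
 (x,x')\in P\ \text{ or }\ (y,x')\in P.
\]
So \(\sim\) is \(G_\delta\), and hence smooth. Choose
\(\sim\)-invariant Borel sets \(P_n\subseteq P\) that separate its
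classes. The first projections of \(P_n\) and \(P\setminus P_n\) are
disjoint \(E\)-invariant analytic sets. Separating them for each \(n\),
we obtain an \(E\)-invariant Borel map \(\sigma:X\to2^{\N}\) that takes
different values on different \(E\)-classes in \(B\).

For an \(E\)-invariant analytic set \(Y\subseteq X\), put
\[
 Y^+=\{x:\exists x'\in Y\ (\sigma(x)=\sigma(x')\text{ and }
 \neg\,x\,E\,x')\}.
\]
This set is invariant and analytic. Since \(B\cap B^+=\varnothing\),
there is an invariant Borel set \(B_1\supseteq B\) disjoint from
\(B^+\). By symmetry of the defining condition,
\(B\cap B_1^+=\varnothing\). So there is an invariant Borel set
\(B_2\supseteq B\) disjoint from \(B_1^+\). On \(B_1\cap B_2\), the map
\(\sigma\) is a complete invariant for \(E\). On the complement, \(E\)
agrees with \(E'\). Thus \(E\) Borel reduces to the disjoint union of
equality on \(2^{\N}\) and \(E'\). That relation is \(K_\sigma\), and
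hence reduces to \(\ell_\infty\).
\end{proof}

In the following statement, \(2^{\N}\times2^{\N}\) is identified with
\(2^{\N}\), and \(\cD\) refers to subsets of this space.

\begin{corollary}\label{cor:wadge}
Let \(\mathbf\Gamma\) be a class of Borel subsets of \(2^{\N}\) closed
under continuous preimages. If \(\cD\subseteq\mathbf\Gamma\), the
\(\mathbf\Gamma\) equivalence relations on \(2^{\N}\) have no Borel
upper bound. Otherwise they all Borel reduce to \(\ell_\infty\).
\end{corollary}

\begin{proof}
The first case follows from Theorem~\ref{thm:all} with
\(G=(\Z/2\Z)^{\N}\). In the second, pick
\(Y\in\cD\setminus\mathbf\Gamma\), and let \(E\in\mathbf\Gamma\) be an
equivalence relation. Then \(Y\) is not a continuous preimage of \(E\).
By Wadge's lemma \cite[21.14]{Kechris}, \(E\) is a continuous preimage
of the complement of \(Y\). So \(E\in\check\cD\), and
Proposition~\ref{prop:dual} applies.
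\end{proof}

The first case can also be extracted from the proof of
\cite[Proposition~7.2]{WangBound}, although the relations obtained there
are not coset relations. The second case shows that \(\cD\) is the least
Wadge class for which such a result holds on Cantor space.

\begin{thebibliography}{99}
\bibitem{Beros}
K.~A. Beros, \emph{Universal subgroups of Polish groups},
J. Symb. Log. \textbf{79} (2014); arXiv:1209.3497.

\bibitem{FarahSolecki}
I.~Farah and S.~Solecki, \emph{Borel subgroups of Polish groups},
Adv. Math. \textbf{199} (2006), 499--541.

\bibitem{FriedmanStanley}
H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for
classes of countable structures}, J. Symb. Log. \textbf{54} (1989),
894--914.

\bibitem{Gao}
S.~Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem{HKL}
L.~A. Harrington, A.~S. Kechris, and A.~Louveau, \emph{A Glimm--Effros
dichotomy for Borel equivalence relations}, J. Amer. Math. Soc.
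\textbf{3} (1990), 903--928.

\bibitem{HewittRoss}
E.~Hewitt and K.~A. Ross, \emph{Abstract Harmonic Analysis I},
2nd ed., Springer, 1979.

\bibitem{Hjorth}
G.~Hjorth, \emph{Classification and Orbit Equivalence Relations},
Amer. Math. Soc., 2000.

\bibitem{JKL}
S.~Jackson, A.~S. Kechris, and A.~Louveau, \emph{Countable Borel
equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem{KanoveiLyubetsky}
V.~G. Kanovei and V.~A. Lyubetsky, \emph{A cofinal family of equivalence
relations and Borel ideals generating them}, Proc. Steklov Inst. Math.
\textbf{252} (2006), 85--103.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Rosendal}
C.~Rosendal, \emph{Cofinal families of Borel equivalence relations and
quasiorders}, J. Symb. Log. \textbf{70} (2005), 1325--1340.

\bibitem{WangUniversal}
R.~Wang, \emph{There is no universal \(F_\sigma\) equivalence relation},
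arXiv:2610.31052 (2026).

\bibitem{WangBound}
R.~Wang, \emph{No Borel upper bound for the \(F_\sigma\) equivalence
relations}, arXiv:2611.02531 (2026).
\end{thebibliography}
\end{document}
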